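\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Inf}{{\textup{Inf}}}
\newcommand{\Var}{{\textup{Var}}}
\newcommand{\Corr}{{\textup{Corr}}}

\begin{document}

\title{A short proof of chaos and multiple valleys\\ in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip=5pt plus1pt minus1pt \parindent=0pt
\maketitle

\begin{abstract}
\noindent Ahlberg, Deijfen and Sfragara have related the fluctuations of the passage time in first-passage percolation to the overlap between the geodesics before and after a resampling of the edge weights. They deduced a transition from stability to chaos, and the existence of multiple valleys. We give a short proof of these theorems under their original hypotheses. The co-influence of an edge is written as the expected product of two non-negative numbers. The upper and lower bounds, for integer-valued and continuous weights alike, are then read off from a single pointwise inequality.
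\end{abstract}

\section{Introduction}\label{sec:intro}

The minimum of many competing random sums often fluctuates far less than any one of the sums does. For Gaussian disorder, Chatterjee~\cite{cha14} showed that this \emph{superconcentration} is equivalent to \emph{chaos}, meaning that a slight perturbation of the disorder replaces the minimiser by an almost unrelated one. Ahlberg, Deijfen and Sfragara~\cite{ads} carried the principle over to first-passage percolation on $\Z^d$, with weights that need not be related to the Gaussian distribution in any way.

The aim of this paper is to prove their theorems by a much shorter argument. The comparison between fluctuations and geodesics will come from Parseval's identity, one elementary inequality, and a count of paths.

\subsection{Model description}

Let $d\ge2$, and let $\Ec$ be the edge set of the lattice $\Z^d$. Throughout, $F$ is a probability distribution on $[0,\infty)$, not a point mass, such that
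\begin{equation}\label{eq:standing}
F(0)<p_c(d)\quad\text{and}\quad m_2:=\int x^2\,dF(x)<\infty,
\end{equation}
where $p_c(d)$ is the bond percolation threshold. We write $\mu$ for the mean of $F$ and $r$ for the infimum of its support. Take independent variables $\omega(e)$, $\omega'(e)$ and $U(e)$, for $e\in\Ec$, the first two with law $F$ and the third uniform on $[0,1]$. For $t\in[0,1]$, the configuration $\omega_t$ gives the edge $e$ weight $\omega(e)$ if $U(e)>t$, and weight $\omega'(e)$ otherwise.

All paths are self-avoiding, and are identified with their sets of edges. Fix $v\in\Z^d\setminus\{0\}$, with $\ell^1$-norm $|v|$. The passage time of a path is $T(\Gamma):=\sum_{e\in\Gamma}\omega(e)$, and $T=T(\omega)$ is the infimum of $T(\Gamma)$ over the paths from $0$ to $v$. The minimising paths are called \emph{geodesics}, and $\pi$ is the set of edges common to all of them. If $F$ is continuous, then $\pi$ is almost surely the unique geodesic. We write $T_t$ and $\pi_t$ for the same objects in $\omega_t$, and define the {\bf expected overlap}
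$$
\Phi(t):=\E\big[|\pi_0\cap\pi_t|\big].
$$

We use two published results about the model, both of which predate~\cite{ads} and are inputs there too. The first is due to Kesten~\cite[Proposition~5.8]{kes86}: if $F(0)<p_c(d)$, then there are $b,c,C>0$ such that for all $n\ge1$
$$
\PP\big(\text{some path $\Gamma$ from $0$ has $|\Gamma|\ge n$ and $T(\Gamma)<bn$}\big)\le Ce^{-cn}.
$$
Let $K$ be the largest $n$ for which this event occurs, or $0$ if there is none. Then $\E[K]<\infty$, and every path from $0$ satisfies $|\Gamma|\le K+T(\Gamma)/b$. Hence, almost surely, the infimum of $T(\Gamma)$ over any non-empty family of paths from $0$ is attained. Since $\E[T]\le\mu|v|$, the largest number $L$ of edges in a geodesic satisfies
\begin{equation}\label{eq:length}
\E[|\pi|]\le\E[L]\le C_0|v|,
\end{equation}
with $C_0=C_0(F,d)$.

The second is the superconcentration theorem of Damron, Hanson and Sosoe~\cite[Theorem~1.1]{dhs15}, which extends~\cite{bks03,br08}: if, in addition to~\eqref{eq:standing},
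\begin{equation}\label{eq:logmoment}
\int x^2(\log x)_+\,dF(x)<\infty,
\end{equation}
then there is $C<\infty$ such that
\begin{equation}\label{eq:sublin}
\Var(T)\le C\frac{|v|}{\log|v|}\quad\text{for }|v|\ge2.
\end{equation}
This bound is needed only for the statements that assume~\eqref{eq:logmoment}.

\subsection{Main results}

Following~\cite{ads}, we say that there is a \emph{transition from stability to chaos} at $t\asymp\Var(T)/|v|$ if the following two statements hold for $t=t(v)\in[0,1]$ as $|v|\to\infty$.\footnote{We write $a\ll b$ when $a/b\to0$. Note that $\Var(T)>0$: the essential infimum of $T$ is $r|v|$, and $T$ exceeds this value when all edges at the origin have weight above $r$.}
\begin{enumerate}[\quad (i)]
\item If $t\ll\Var(T)/|v|$, then $\Corr(T_0,T_t)\to1$.
\item If $t\gg\Var(T)/|v|$, then $\Phi(t)=o(|v|)$.
\end{enumerate}

The three theorems below are Theorems~1--3 of~\cite{ads}. The first concerns integer weights.\footnote{Point masses are excluded implicitly in~\cite{ads}, and have to be. If all weights equal one and $v$ lies on a coordinate axis, then $T$ is deterministic while $\Phi(t)=|v|$.}

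\begin{theorem}\label{th:integer}
Let $F$ satisfy~\eqref{eq:standing} and be supported on $\{0,1,2,\ldots\}$. For all $v$ and $t\in[0,1]$,
$$
2F(r)\big(1-F(r)\big)\int_0^t\Phi(s)\,ds\le\E\big[(T_0-T_t)^2\big]\le8m_2\int_0^t\Phi(s)\,ds.
$$
Statements (i) and (ii) hold, and under~\eqref{eq:logmoment} we have $\Phi(t)=o(|v|)$ for $t\gg1/\log|v|$.
\end{theorem}

The second concerns distributions with no atom at $r$, for which the condition $F(0)<p_c(d)$ is automatic.

\begin{theorem}\label{th:cont}
Let $F$ have finite second moment and satisfy $F(r)=0$. For every $\vep>0$ there is $c_\vep>0$ such that, for all $v$ and $t\in[0,1]$,
\begin{equation}\label{eq:twosided}
c_\vep\bigg(\int_0^t\Phi(s)\,ds-\vep t|v|\bigg)\le\E\big[(T_0-T_t)^2\big]\le8m_2\int_0^t\Phi(s)\,ds.
\end{equation}
Statements (i) and (ii) hold, and under~\eqref{eq:logmoment} we have $\Phi(t)=o(|v|)$ for $t\gg1/\log|v|$.
\end{theorem}

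For $t=1$ the middle term in~\eqref{eq:twosided} is $2\Var(T)$, and this is the case stated in~\cite{ads}. The third theorem says that the landscape of paths has multiple valleys.

\begin{theorem}\label{th:mv}
Let $F$ be continuous and satisfy~\eqref{eq:logmoment}. There are $k=k(v)\to\infty$ and $\eta=\eta(v)\to0$ such that, with probability tending to one as $|v|\to\infty$, there exist distinct paths $\Gamma_0=\pi,\Gamma_1,\ldots,\Gamma_k$ from $0$ to $v$ with
$$
|\Gamma_i\cap\Gamma_j|\le\eta|v|\quad\text{and}\quad T(\Gamma_i)-T\le\eta|v|\qquad\text{for all }i\ne j.
$$
\end{theorem}

\subsection{Method of proof}

As in~\cite{ads}, we express $\E[(T_0-T_t)^2]$ as the time integral of a sum of co-influences $\Inf_e(s)$, and compare $\Inf_e(s)$ with $\PP(e\in\pi_0\cap\pi_s)$. In~\cite{ads} the comparison is made by subtracting from $T$ its average over the weight of $e$. This difference changes sign at a random point, which is not the same at times $0$ and $s$. The cancellations are controlled there by a series of lemmas on the zero and the height of the difference, with separate arguments for the upper and lower bounds and for the two classes of weights.

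We instead give $e$ two independent weights $X$ and $Y$, and use \emph{the same pair at both times}. Since $T$ is monotone, the two resulting increments have the same sign, and nothing cancels. Explicitly, if $Z_s$ is the weight below which $e$ belongs to $\pi_s$, then
$$
\Inf_e(s)=\E\big[\ell(Z_0)\,\ell(Z_s)\big],\quad\text{where }\ell(z)=(Y\wedge z-X)_+.
$$
All the bounds we need follow by taking expectations in the inequality
$$
\ell(a)^2\,\ind_{\{Z_0\wedge Z_s\ge a\}}\le\ell(Z_0)\,\ell(Z_s)\le Y^2\,\ind_{\{X<Z_0\wedge Z_s\}}.
$$

The other steps become shorter as well. One orthogonal expansion, valid directly in infinite volume, replaces the coupling, differentiation and limiting arguments behind the integral formula. A first-moment count replaces the lattice animal estimate that~\cite{ads} imports from~\cite{dhjls}. Finally, the multiple valleys are found along one trajectory of the dynamics.

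\subsection{Related results}

The formula of Section~\ref{sec:formula} is equivalent to the covariance formula of~\cite{ads}, which builds on work of Tassion and Vanneuville~\cite{tv23}. The expansion by which we prove it is the classical one of Hoeffding~\cite{hoe48} and Efron and Stein~\cite{es81}; see~\cite[Chapter~8]{odo14}. Spectral arguments of this kind underlie the Gaussian results of Chatterjee~\cite{cha14} and of Ganguly and Hammond~\cite{gh24}. Variance formulas involving products of resampling increments go back to Chatterjee~\cite{cha05}, and were applied to eigenvectors by Bordenave, Lugosi and Zhivotovskiy~\cite{blz20}.

The threshold $Z_s$ appears in~\cite{dhs15} and~\cite{ads}. The latter paper also records, without using it, that the co-influence is a conditional covariance, and the companion paper~\cite{ads24} uses this in last-passage percolation. Our expression for $\Inf_e(s)$ is the symmetrised form of that covariance. For weights taking only two values the absence of cancellation is automatic, and this is the setting of Dembin and Garban~\cite{dg} for minimal surfaces and, after a truncation, of Nguyen~\cite{ngu} for the chemical distance. Our count of paths is a standard Peierls argument, and gives a weak form of the estimates in~\cite{dhs15,dhjls}. The idea of obtaining multiple valleys from chaos is Chatterjee's.

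\subsection{Open questions and outline}

The authors of~\cite{ads} expect that~\eqref{eq:twosided} holds without the error term. They also conjecture that geodesics are stable in regime~(i) and that passage times decorrelate in regime~(ii). We do not settle these questions.

Section~\ref{sec:formula} contains the integral formula, and Section~\ref{sec:influences} the comparison with geodesics. Theorems~\ref{th:integer}, \ref{th:cont} and~\ref{th:mv} are deduced in Sections~\ref{sec:integer}, \ref{sec:cont} and~\ref{sec:mv}.

\section{A dynamical variance formula}\label{sec:formula}

Let $X$ and $Y$ have law $F$, and be independent of each other and of everything else. Write $\sigma_e^x\omega$ for the configuration $\omega$ with the weight of $e$ changed to $x$. For $f\in L^2(F^\Ec)$ set $\nabla_ef(\omega):=f(\sigma_e^Y\omega)-f(\sigma_e^X\omega)$, and define the {\bf co-influence} of $e$ by
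$$
\Inf_e(f,s):=\tfrac12\,\E\big[\nabla_ef(\omega_0)\,\nabla_ef(\omega_s)\big].
$$

\begin{prop}\label{prop:formula}
For $f\in L^2(F^\Ec)$, both $\E[f(\omega_0)f(\omega_s)]$ and $\Inf_e(f,s)$ are non-negative and non-increasing in $s$. Moreover, for $t\in[0,1]$,
$$
\E\big[(f(\omega_0)-f(\omega_t))^2\big]=2\int_0^t\sum_{e\in\Ec}\Inf_e(f,s)\,ds\le2\Var(f).
$$
\end{prop}

\begin{proof}
Take a finite or countable orthonormal basis $\chi_0=1,\chi_1,\ldots$ of $L^2(F)$. Let $\alpha=(\alpha_e)_{e\in\Ec}$ range over the multi-indices whose number $|\alpha|$ of non-zero entries is finite. The products $\chi_\alpha(\omega)=\prod_e\chi_{\alpha_e}(\omega(e))$ form an orthonormal basis of $L^2(F^\Ec)$, and we write $f=\sum_\alpha c_\alpha\chi_\alpha$. For a single edge, the expectations
$$
\E\big[\chi_i(\omega_0(e))\chi_j(\omega_s(e))\big]\quad\text{and}\quad\tfrac12\E\big[(\chi_i(Y)-\chi_i(X))(\chi_j(Y)-\chi_j(X))\big]
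$$
both vanish if $i\ne j$. They equal $1$ and $0$, respectively, if $i=j=0$, and $1-s$ and $1$ if $i=j\ne0$. Multiplying over the edges gives
$$
\E[f(\omega_0)f(\omega_s)]=\sum_\alpha(1-s)^{|\alpha|}c_\alpha^2\quad\text{and}\quad\Inf_e(f,s)=\sum_{\alpha:\,\alpha_e\ne0}(1-s)^{|\alpha|-1}c_\alpha^2.
$$
Termwise expansion is allowed because, by Cauchy--Schwarz, both left-hand sides come from bounded bilinear forms on $L^2(F^\Ec)$. The first claim follows. By Tonelli's theorem,
$$
\int_0^t\sum_{e\in\Ec}\Inf_e(f,s)\,ds=\sum_{\alpha\ne0}\big(1-(1-t)^{|\alpha|}\big)c_\alpha^2=\tfrac12\E\big[(f(\omega_0)-f(\omega_t))^2\big],
$$
and the middle sum is at most $\sum_{\alpha\ne0}c_\alpha^2=\Var(f)$.
\end{proof}

Taking $f=\ind_{\{e\in\pi\}}$ and summing over $e$, we see that $\Phi$ is non-increasing. The passage time $T$ is in $L^2(F^\Ec)$, being at most the weight of a fixed path, and we abbreviate $\Inf_e(T,s)$ to $\Inf_e(s)$.

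\section{Influences and geodesics}\label{sec:influences}

Fix an edge $e$. Let $A$ be the infimum of $T(\Gamma)$ over the paths from $0$ to $v$ that avoid $e$, let $B:=T(\sigma_e^0\omega)$, and set $Z(e):=A-B\ge0$. These quantities are finite and do not depend on $\omega(e)$. A path uses $e$ either once or not at all, so for $x\ge0$
\begin{equation}\label{eq:threshold}
T(\sigma_e^x\omega)=\min\{A,B+x\}=B+(x\wedge Z(e)).
\end{equation}
Since the infimum $A$ is attained, $e$ lies on every geodesic if and only if $T<A$. Thus, almost surely,
\begin{equation}\label{eq:member}
e\in\pi\iff\omega(e)<Z(e).
\end{equation}

For $a>r$, define
$$
\kappa(a):=\Var(X\wedge a)\quad\text{and}\quad N(a):=\sum_{e\in\Ec}\PP\big(\omega(e)<Z(e)<a\big).
$$
We have $\kappa(a)>0$, since $\PP(X<a)>0$ and $X$ is not constant. By~\eqref{eq:member} we have $N(a)\le\E[|\pi|]<\infty$. The following estimate is the heart of the paper.

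\begin{prop}\label{prop:main}
Let $F$ satisfy~\eqref{eq:standing}. For all $v$, $a>r$ and $t\in[0,1]$,
$$
2\kappa(a)\bigg(\int_0^t\Phi(s)\,ds-2tN(a)\bigg)\le\E\big[(T_0-T_t)^2\big]\le8m_2\int_0^t\Phi(s)\,ds.
$$
\end{prop}

\begin{proof}
Fix $e$ and $s<1$. Let $Z_s$ be the value of $Z(e)$ in $\omega_s$, and put $Z_*:=Z_0\wedge Z_s$. By~\eqref{eq:threshold} we have $\nabla_eT(\omega_s)=Y\wedge Z_s-X\wedge Z_s$. Exchanging $X$ and $Y$ does not change the product $\nabla_eT(\omega_0)\nabla_eT(\omega_s)$, so we may restrict to $X<Y$ and drop the factor $\frac12$. This gives
$$
\Inf_e(s)=\E\big[\ell(Z_0)\,\ell(Z_s)\big],\quad\text{where }\ell(z):=(Y\wedge z-X)_+.
$$
The same symmetry gives $\E[\ell(a)^2]=\frac12\E[(Y\wedge a-X\wedge a)^2]=\kappa(a)$. The function $\ell$ is non-decreasing and $0\le\ell(z)\le Y\ind_{\{X<z\}}$, so
$$
\ell(a)^2\,\ind_{\{Z_*\ge a\}}\le\ell(Z_0)\,\ell(Z_s)\le Y^2\,\ind_{\{X<Z_*\}}.
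$$
As $X$, $Y$ and $Z_*$ are independent, taking expectations yields
\begin{equation}\label{eq:sandwich}
\kappa(a)\,\PP(Z_*\ge a)\le\Inf_e(s)\le m_2\,\PP(X<Z_*).
\end{equation}

We now apply~\eqref{eq:member} to each side. If $e\in\pi_0\cap\pi_s$ and $Z_*<a$, then $\omega_u(e)<Z_u<a$ for $u=0$ or $u=s$. Hence
$$
\PP(Z_*\ge a)\ge\PP(e\in\pi_0\cap\pi_s)-2\,\PP\big(\omega(e)<Z(e)<a\big).
$$
Also, $Z_*$ is independent of $(\omega(e),U(e))$, so
$$
(1-s)\,\PP(X<Z_*)=\PP\big(U(e)>s,\ \omega(e)<Z_*\big)\le\PP(e\in\pi_0\cap\pi_s).
$$
Summing~\eqref{eq:sandwich} over $e$, and writing $I(s):=\sum_e\Inf_e(s)$, we obtain
$$
\kappa(a)\big(\Phi(s)-2N(a)\big)\le I(s)\le\frac{m_2}{1-s}\,\Phi(s).
$$
By Proposition~\ref{prop:formula} we have $\E[(T_0-T_t)^2]=2\int_0^tI(s)\,ds$, which gives the lower bound. Since $I$ is non-increasing, we also have
$$
2\int_0^tI(s)\,ds\le4\int_0^{t/2}I(s)\,ds\le8m_2\int_0^{t/2}\Phi(s)\,ds,
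$$
which gives the upper bound.
\end{proof}

The statements on stability and chaos follow from such bounds as in~\cite{gh24,ads}.

\begin{lemma}\label{lma:transition}
Let $F$ satisfy~\eqref{eq:standing}, and suppose that for every $\vep>0$ there is $c_\vep>0$ such that~\eqref{eq:twosided} holds for all $v$ and $t$. Then (i) and (ii) hold, and under~\eqref{eq:logmoment} we have $\Phi(t)=o(|v|)$ for $t\gg1/\log|v|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:length} we have $\Phi\le C_0|v|$, so the upper bound in~\eqref{eq:twosided} gives
$$
1-\Corr(T_0,T_t)=\frac{\E[(T_0-T_t)^2]}{2\Var(T)}\le4m_2C_0\,\frac{t|v|}{\Var(T)},
$$
which proves~(i). Since $\Phi$ is non-increasing and $\E[(T_0-T_t)^2]\le2\Var(T)$, the lower bound gives
$$
\frac{\Phi(t)}{|v|}\le\frac1{t|v|}\int_0^t\Phi(s)\,ds\le\frac{2}{c_\vep}\,\frac{\Var(T)}{t|v|}+\vep.
$$
Letting $|v|\to\infty$ and then $\vep\to0$ proves~(ii). The last claim follows from~(ii) and~\eqref{eq:sublin}.
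\end{proof}

It remains to choose $a$ so that $N(a)$ is small.

\section{Integer-valued weights}\label{sec:integer}

\begin{proof}[Proof of Theorem~\ref{th:integer}]
Take $a=r+1$. Then $X\wedge a$ takes only the values $r$ and $r+1$, so $\kappa(a)=F(r)(1-F(r))$. Since $Z(e)$ is an integer and $\omega(e)\ge r$, we cannot have $\omega(e)<Z(e)<r+1$, so $N(a)=0$. Now apply Proposition~\ref{prop:main} and Lemma~\ref{lma:transition}.
\end{proof}

\section{Weights with no atom at the infimum}\label{sec:cont}

Here $N(a)$ is small because edges with weight close to $r$ are rare, and no path from the origin can collect many of them.

\begin{lemma}\label{lma:light}
Let $F$ satisfy~\eqref{eq:standing}. If $q:=F(a)\in(0,1)$, then
$$
\E\big[\#\{e\in\pi:\omega(e)\le a\}\big]\le\frac{\log(8d)}{\log(1/q)}\,C_0|v|.
$$
\end{lemma}

\begin{proof}
Let $M(\Gamma)$ be the number of edges of $\Gamma$ with weight at most $a$, and set
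$$
W:=\sum_\Gamma(8d)^{-|\Gamma|}q^{-M(\Gamma)},
$$
where the sum is over all paths from $0$ with at least one edge. There are at most $(2d)^n$ such paths with $n$ edges, and each has $\E[q^{-M(\Gamma)}]=(2-q)^n\le2^n$. Hence $\E[W]\le\sum_{n\ge1}2^{-n}=1$. Any geodesic $\Gamma$ contains $\pi$ and contributes a term to $W$, so
$$
M(\pi)\log(1/q)\le|\Gamma|\log(8d)+\log W\le L\log(8d)+W-1.
$$
Take expectations and use~\eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
By~\eqref{eq:member}, $N(a)$ is at most the expectation in Lemma~\ref{lma:light}. As $a\downarrow r$ we have $0<F(a)\to F(r)=0$. Given $\vep>0$, we may therefore fix $a>r$ such that $2N(a)\le\vep|v|$ for all $v$. Proposition~\ref{prop:main} then gives~\eqref{eq:twosided} with $c_\vep=2\kappa(a)$, and Lemma~\ref{lma:transition} gives the rest.
\end{proof}

\section{Multiple valleys}\label{sec:mv}

The paths will be the geodesics at equally spaced times of the dynamics.

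\begin{proof}[Proof of Theorem~\ref{th:mv}]
Set
$$
\tau:=(\log|v|)^{-1/2},\qquad\delta:=\tau+\Phi(\tau)/|v|,\qquad k:=\lfloor\delta^{-1/4}\rfloor.
$$
A continuous $F$ has $F(r)=0$, so Theorem~\ref{th:cont} shows that $\delta\to0$, and hence $k\to\infty$. Take $|v|$ so large that $\delta<1$. Then $k\tau<1$, and we may define $\Gamma_i:=\pi_{i\tau}$ for $0\le i\le k$.

For $s\le t$, the pair $(\omega_s,\omega_t)$ has the same law as $(\omega_0,\omega_{t-s})$. Thus, for $i<j$,
$$
\E\big[|\Gamma_i\cap\Gamma_j|\big]=\Phi\big((j-i)\tau\big)\le\Phi(\tau)\le\delta|v|.
$$
Next, $\E[\omega(e)\mid\omega_t]=(1-t)\omega_t(e)+t\mu$. Summing over $e\in\pi_t$ shows that the passage time of $\pi_t$ in the original configuration has mean $(1-t)\E[T]+t\mu\,\E[|\pi|]$. By~\eqref{eq:length},
$$
\E\big[T(\Gamma_i)-T\big]\le i\tau\mu\,\E[|\pi|]\le\mu C_0k\delta|v|.
$$
Consequently, the sum of non-negative terms
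$$
S:=\sum_{0\le i<j\le k}|\Gamma_i\cap\Gamma_j|+\sum_{i=1}^k\big(T(\Gamma_i)-T\big)
$$
has mean at most $(1+\mu C_0)k^2\delta|v|\le(1+\mu C_0)\delta^{1/2}|v|$. With $\eta:=\delta^{1/4}$, Markov's inequality gives $\PP(S>\eta|v|)\le(1+\mu C_0)\eta\to0$. On the event $S\le\eta|v|$ all the required bounds hold, and the paths are distinct because each has at least $|v|>\eta|v|$ edges.
\end{proof}

\end{document}
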